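# Large Deviations of First Passage Times of Branching Random Walks in $\mathbb R^d$: Short Proofs from the One-Step Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Cai, Mohanty and Zhang determined, up to constant factors, the probability that a supercritical branching random walk in $\mathbb R^d$ reaches a distant unit ball abnormally early. We prove their theorem in about a page, using Bonferroni's inequality, one induction and the local limit theorem. The same recursion gives their upper-tail theorem, with a correction in dimension one, and the exact asymptotics of the lower tail.

## 1. Introduction

A branching random walk (BRW) is a population in which every particle is replaced, at each step, by a random number of children who jump independently. Its first passage time (FPT) $\tau_x$ is the first generation with a particle within distance one of $(x,0,\dots,0)$. On survival, $\tau_x$ is close to $x/c_1$ for a deterministic speed $c_1$. Motivated by shortest paths in polymer networks, Blanchet, Cai, Mohanty and Zhang [3] studied both tails of $\tau_x$.

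This paper derives their asymptotics by conditioning on the first generation. Its contributions are as follows.

- **A short proof of the lower-tail theorem.** We mark particles with a small probability and bound the chance of finding a marked particle in the target by a difference of two first moments (Lemma 4). This proves the main result, Theorem 1. The argument has no spine, barrier event or separation of time scales.
- **The upper tail from the same recursion.** We prove Theorem 2, including the spreading estimate that is sketched in [3, Lemma 10]. In dimension one, the rate stated in [3] needs an extra constraint when particles cannot jump over the target.
- **Exact asymptotics.** Theorem 6 proves the asymptotics conjectured in [3], with a periodic factor that cannot be omitted.

**Earlier Proofs.** The lower bound in [3] uses a spine decomposition, with eleven events constraining the spine, its siblings and their subtrees on three time scales. The closest earlier work is that of Rouault [11] and of Bertoin and Rouault [2], following [5] for branching Brownian motion. Theorem 2 of [2] gives the asymptotics of the probability that generation $n$ meets a bounded set moving faster than the front in $\mathbb R^d$. It allows general point processes and weaker moments, and the lower bound in Theorem 1 can be deduced from it. Its proof writes the probability as a Feynman–Kac product built from Palm measures, confines the walk by a barrier, and controls the tail of the product. We replace these steps by one linear inequality, and use no result of [2] or [3]. Related one-dimensional estimates appear in [4, 10].

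**Borrowed Ideas.** The comparison of the presence probability with its linearization is taken from [2, 11]. Subtracting a higher-order correction from a small solution of the linearized equation is a classical device for travelling waves; see [7]. For the upper tail, the one-particle strategy comes from [3, 8], the function $h$ below is the Harris–Sevastyanov transform [1], and Lemma 5 is a spreading result of the type proved by Weinberger [13].

Section 2.1 states the results and Section 2.2 explains the idea. Sections 2.3.1 and 2.3.2 contain the whole proof of Theorem 1, and Section 2.3.3 proves Theorem 2. Section 3 gives the exact asymptotics, and Section 4 concludes.

**Notation.** Bold symbols are vectors, $\mathbf e=(1,0,\dots,0)$ and $\mathbf x=x\mathbf e$. The closed unit ball centered at $\mathbf y$ is $B_{\mathbf y}$. We write $A\ll B$ if $A\le CB$ for a constant $C$ independent of time and position, and $A\asymp B$ if $A\ll B\ll A$.

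## 2. Large deviations for first passage times of BRW

### 2.1 Setup and main results

The process starts with one particle at the origin. Offspring numbers are i.i.d. copies of $\zeta$, with $p_i=\mathbb P(\zeta=i)$, mean $\rho$ and generating function $f$. Independently of these, the children's displacements are i.i.d. copies of $\boldsymbol\xi$. Put

$$\phi(\boldsymbol\lambda)=\mathbb E e^{\boldsymbol\lambda\cdot\boldsymbol\xi},\qquad I(\mathbf v)=\sup_{\boldsymbol\lambda}\big(\boldsymbol\lambda\cdot\mathbf v-\log\phi(\boldsymbol\lambda)\big).$$

The assumptions are those of [3], with (A3) reduced to the part we need.

- (A1) $\mathbb E\zeta^2<\infty$.
- (A2) $\mathbb E\boldsymbol\xi=\mathbf 0$.
- (A3) $\phi$ is finite on $\mathbb R^d$, $\rho>1$, and $I(c_1\mathbf e)=\log\rho$ for some $c_1>0$.
- (A4) $|\mathbb E e^{\mathrm i\boldsymbol\lambda\cdot\boldsymbol\xi}|<1$ for all $\boldsymbol\lambda\ne\mathbf 0$.
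- (A5) $p_0+p_1>0$.

Let $N_k(\mathbf y)$ count the particles of generation $k$ in $B_{\mathbf y}$. Set $\tau_{\mathbf y}=\min\{k\ge 0:N_k(\mathbf y)\ge1\}$ and $\tau_x=\tau_{\mathbf x}$. The survival event is $S$, and $p=1-q=\mathbb P(S)>0$.

Let $D$ be the closed convex hull of the support of $\boldsymbol\xi$. By (A2) and (A4), $\mathbf 0\in D^\circ$. Put $c_{\max}=\sup\{c:c\mathbf e\in D\}\in(0,\infty]$.

**Theorem 1** (lower-tail deviation; [3, Theorem 1]). *Assume (A1)–(A4), and let $c_1<\hat c_1<c_{\max}$. As $x\to\infty$,*

$$\mathbb P\Big(\tau_x<\frac x{\hat c_1}\,\Big|\,S\Big)\asymp x^{-d/2}\exp\Big(-\frac x{\hat c_1}\big(I(\hat c_1\mathbf e)-\log\rho\big)\Big).\tag{1}$$

*In particular, $-x^{-1}\log\mathbb P(\tau_x<x/\hat c_1\mid S)\to(I(\hat c_1\mathbf e)-\log\rho)/\hat c_1$.*

*Remark.* The condition $\hat c_1<c_{\max}$ is implicit in [3], whose proof uses $\nabla I(\hat c_1\mathbf e)$. If $\hat c_1>c_{\max}$, both sides of (1) vanish for large $x$, since all particles born by time $x/\hat c_1$ lie in $(x/\hat c_1)D$. At $\hat c_1=c_{\max}$, (1) can fail. For $\xi$ uniform on $[-1,1]$ and $\hat c_1=1$, the right side is zero, while the left side is positive for non-integer $x$.

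For the upper tail, let $0<\hat c_1<c_1$, $t=1/\hat c_1$ and $\gamma=-\log f'(q)$. Under (A5), $0<\gamma<\infty$. Consider the problem

$$\text{minimize }\ \gamma\alpha+\alpha I\Big(\frac{\mathbf y}\alpha\Big)\quad\text{over }(\alpha,\mathbf y)\in(0,t)\times\mathbb R^d\ \text{ with }\ I\Big(\frac{\mathbf e-\mathbf y}{t-\alpha}\Big)\ge\log\rho,\tag{2}$$

and let $T$ be its value. Call the walk *blocked* if $d=1$ and $\xi\le2$ almost surely. In that case, let $T_*$ be the value of (2) under the additional constraint $y<1$. In every other case, let $T_*=T$.

**Theorem 2** (upper-tail deviation; cf. [3, Theorem 2]). *Assume (A1)–(A5), and let $0<\hat c_1<c_1$. Then*

$$\lim_{x\to\infty}-\frac1x\log\mathbb P\Big(\tau_x>\frac x{\hat c_1}\,\Big|\,S\Big)=T_*.$$

The objective in (2) is the cost of keeping a single surviving line until time $\alpha x$ and moving it to $x\mathbf y$. A blocked walk cannot pass the target without entering it, which explains the extra constraint. The limit stated in [3] is $T$ in all cases, and the two values can differ.

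**Example 3.** Let $d=1$, and let $\xi$ be centered with a density that is positive exactly on $(-1/4,1)$. Let $\zeta$ be geometric on $\{1,2,\dots\}$ with mean $\rho=e^{I(3/4)}$. Then $c_1=3/4$ and $\gamma=\log\rho$.

A feasible pair of finite cost with $y<1$ satisfies $y\ge-\alpha/4$ and $1-y\ge\frac34(t-\alpha)$. Hence $T_*\ge\gamma(3t/4-1)$. For $t>2$, the pair $y=1+t/4$, $\alpha=4y/3$ is feasible in (2), so $T\le2\gamma(4+t)/3$. Thus $T<T_*$ when $t>44$.

### 2.2 Why a first moment suffices

This subsection is motivation only. The right side of (1) is the order of $\mathbb EN_n(\mathbf x)$ for $n\approx x/\hat c_1$. This mean overestimates $\mathbb P(N_n(\mathbf x)\ge1)$ because several children of one ancestor may have descendants in the target. An ancestor living $k$ steps before time $n$ is typically out of range of the target, so its share of the overcount decays geometrically in $k$.

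The total overcount is therefore at most a constant times the mean, but the constant may exceed one. To fix this, we count each particle only with probability $\varepsilon$. The mean is multiplied by $\varepsilon$, and the bound on the overcount by $\varepsilon^{1+\delta}$ for a small $\delta>0$.

### 2.3 Proof of the main results

#### 2.3.1 The random walk and the offspring function

Let $\mathbf S_k$ be the random walk from $\mathbf 0$ with steps distributed as $\boldsymbol\xi$. Put $\psi(\boldsymbol\lambda)=\log\rho+\log\phi(\boldsymbol\lambda)$, so that $\psi\ge\log\rho>0$ by Jensen's inequality. Define

$$m_k(\mathbf y)=\mathbb EN_k(\mathbf y)=\rho^k\,\mathbb P(\mathbf S_k\in B_{\mathbf y}),\qquad M_k=m_0+\dots+m_k.$$

For each fixed $\boldsymbol\lambda$, Markov's inequality and a geometric sum give

$$\mathbb P(\tau_{\mathbf y}\le k)\le M_k(\mathbf y)\ll e^{k\psi(\boldsymbol\lambda)-\boldsymbol\lambda\cdot\mathbf y}.\tag{3}$$

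A particle in the target starts a surviving line with probability $p$, independently of the past. Therefore

$$\mathbb P(N_j(\mathbf y)\ge1)\le\mathbb P(\tau_{\mathbf y}\le k\mid S)\le M_k(\mathbf y)/p\qquad(j\le k).\tag{4}$$

If each child succeeds independently with probability $a$, then some child succeeds with probability $g(a)=1-f(1-a)$. Bonferroni's inequality gives $0\le ja-(1-(1-a)^j)\le\min\{ja,(ja)^2\}$ for integers $j\ge0$. Hence

$$0\le\rho a-g(a)\le\mathbb E[\zeta^2]\,a^{1+\delta}\qquad(a,\delta\in[0,1]).\tag{5}$$

For $\mathbf v\in D^\circ$, the supremum defining $I(\mathbf v)$ is attained at some $\boldsymbol\theta_{\mathbf v}$. Under the tilted law $\mathbb Q_{\mathbf v}$, the steps have distribution $e^{\boldsymbol\theta_{\mathbf v}\cdot\mathbf z}\,\mathbb P(\boldsymbol\xi\in\mathrm d\mathbf z)/\phi(\boldsymbol\theta_{\mathbf v})$. They have mean $\mathbf v$ and finite covariance. They also satisfy (A4), which depends only on null sets.

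Stone's local limit theorem [12] applies to any such walk. It states that, for every fixed cube $\Delta$ and uniformly in $\mathbf y$,

$$k^{d/2}\,\mathbb Q_{\mathbf v}(\mathbf S_k\in\mathbf y+\Delta)=|\Delta|\,\varphi\Big(\frac{\mathbf y-k\mathbf v}{\sqrt k}\Big)+o(1),\tag{6}$$

where $\varphi$ is the centered Gaussian density with the covariance of one step.

#### 2.3.2 Lower deviation

Take $\mathbf v=\hat c_1\mathbf e$, and write $\boldsymbol\theta=\boldsymbol\theta_{\mathbf v}$, $\mathbb Q=\mathbb Q_{\mathbf v}$ and $\hat\psi=\psi(\boldsymbol\theta)$. For every nonnegative function $F$ of the first $k$ steps, the definition of $\mathbb Q$ gives

$$\rho^k\,\mathbb E[F;\mathbf S_k\in B_{\mathbf y}]\asymp e^{k\hat\psi-\boldsymbol\theta\cdot\mathbf y}\,\mathbb E^{\mathbb Q}[F;\mathbf S_k\in B_{\mathbf y}],\tag{7}$$

with constants $e^{\pm\|\boldsymbol\theta\|}$. Define

$$Y_k=e^{\delta(k\hat\psi-\boldsymbol\theta\cdot\mathbf S_k)},\qquad r=\mathbb E^{\mathbb Q}Y_1.$$

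At $\delta=0$ we have $r=1$, and the derivative of $r$ in $\delta$ is

$$\hat\psi-\hat c_1\boldsymbol\theta\cdot\mathbf e=\log\rho-I(\hat c_1\mathbf e).\tag{8}$$

This is negative, because $I$ is convex, $I(\mathbf 0)=0$ and $\hat c_1>c_1$. Fix $\delta\in(0,1)$ with $r<1$.

**Lemma 4.** *There is a constant $C$ such that, for all $\varepsilon\in(0,1]$, $k\ge0$ and $\mathbf y\in\mathbb R^d$,*

$$\mathbb P(N_k(\mathbf y)\ge1)\ge\varepsilon\rho^k\,\mathbb E\Big[1-C\varepsilon^\delta\sum_{j=1}^kY_j\,;\ \mathbf S_k\in B_{\mathbf y}\Big].$$

*Proof.* Mark each particle independently with probability $\varepsilon$. Let $u_k(\mathbf y)$ be the probability that $B_{\mathbf y}$ contains a marked particle of generation $k$. We prove the bound for the smaller quantity $u_k$, by induction on $k$. For $k=0$ it is an equality.

For $k\ge1$, conditioning on the first generation gives

$$u_k(\mathbf y)=g\big(\mathbb Eu_{k-1}(\mathbf y-\boldsymbol\xi)\big).\tag{9}$$

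Since $u_{k-1}\le\varepsilon m_{k-1}$, the argument of $g$ is at most $\varepsilon m_k(\mathbf y)$. By (3), $m_k(\mathbf y)^\delta\ll Y_k$ on the event $\{\mathbf S_k\in B_{\mathbf y}\}$. Thus $m_k(\mathbf y)^{1+\delta}\ll\rho^k\,\mathbb E[Y_k;\mathbf S_k\in B_{\mathbf y}]$, and (5) yields

$$u_k(\mathbf y)\ge\rho\,\mathbb Eu_{k-1}(\mathbf y-\boldsymbol\xi)-C\varepsilon^{1+\delta}\rho^k\,\mathbb E[Y_k;\mathbf S_k\in B_{\mathbf y}],$$

with $C$ independent of $\varepsilon$, $k$ and $\mathbf y$. Insert the induction hypothesis, taking $\boldsymbol\xi$ to be the $k$th step of the walk. Since $\{\mathbf S_{k-1}\in B_{\mathbf y-\boldsymbol\xi}\}=\{\mathbf S_k\in B_{\mathbf y}\}$, this gives the bound at time $k$. ∎

*Proof of Theorem 1.* Let $n=x/\hat c_1+O(1)$ be an integer, and put $\kappa_k=\sup_{\mathbf y}\mathbb Q(\mathbf S_k\in B_{\mathbf y})$. By (6), $\mathbb Q(\mathbf S_n\in B_{\mathbf x})\asymp n^{-d/2}$ and $\kappa_k\ll(k+1)^{-d/2}$. As $n\le(k+1)(n-k+1)$ for $0\le k\le n$, every fixed $s\in(0,1)$ satisfies

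$$\sum_{k=0}^ns^k\kappa_{n-k}\ll n^{-d/2}\sum_{k\ge0}(k+1)^{d/2}s^k\ll\mathbb Q(\mathbf S_n\in B_{\mathbf x}).\tag{10}$$

For the upper bound, use (7), then (10) with $s=e^{-\hat\psi}$:

$$M_n(\mathbf x)\ll e^{n\hat\psi-\boldsymbol\theta\cdot\mathbf x}\sum_{k=0}^ne^{-k\hat\psi}\kappa_{n-k}\ll m_n(\mathbf x).$$

For the lower bound, conditioning on the first $k$ steps gives $\mathbb E^{\mathbb Q}[Y_k;\mathbf S_n\in B_{\mathbf x}]\le r^k\kappa_{n-k}$. By (10) with $s=r$, and by (7), there is a constant $C'$ such that

$$\rho^n\sum_{k=1}^n\mathbb E[Y_k;\mathbf S_n\in B_{\mathbf x}]\le C'm_n(\mathbf x).$$

Choose $\varepsilon$ with $CC'\varepsilon^\delta\le1/2$. Lemma 4 gives $\mathbb P(N_n(\mathbf x)\ge1)\ge\varepsilon m_n(\mathbf x)/2$.

By (4), the two bounds show that

$$\mathbb P(\tau_x\le n\mid S)\asymp m_n(\mathbf x)\asymp n^{-d/2}e^{n\hat\psi-\boldsymbol\theta\cdot\mathbf x}.$$

Taking $n=\lceil x/\hat c_1\rceil-1$ and using (8) proves (1). ∎

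#### 2.3.3 Upper deviation

We use Cramér's theorem [6, Theorem 2.2.30]: $\mathbf S_k/k$ satisfies the large deviation principle with the good convex rate function $I$. For a closed half-space $H$, it implies

$$\mathbb P(\mathbf S_k/k\in H)\le e^{-k\inf_HI},\tag{11}$$

because $\mathbb P(\mathbf S_{jk}/(jk)\in H)\ge\mathbb P(\mathbf S_k/k\in H)^j$ for every $j$.

The set $K=\{I\le\log\rho\}$ is compact and convex, with $\mathbf 0\in K^\circ$. By convexity, $I\le s\log\rho$ on $sK$ for $s\in(0,1)$, and $\alpha\mapsto\alpha I(\mathbf y/\alpha)$ is nonincreasing.

Let $w_k(\mathbf y)=\mathbb P(\tau_{\mathbf y}>k\mid S)$, which vanishes on $B_{\mathbf 0}$. For $\mathbf y\notin B_{\mathbf 0}$ and $k\ge1$, conditioning on the first generation gives $p\,w_k(\mathbf y)=f(b+pa)-f(b)$, where

$$a=\mathbb Ew_{k-1}(\mathbf y-\boldsymbol\xi),\qquad b=\mathbb P(\tau_{\mathbf y-\boldsymbol\xi}>k-1,\,S^c),$$

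and $\boldsymbol\xi$ is independent of the BRW. We have $b_\infty(\mathbf y)\le b\le q$, where $b_\infty(\mathbf y)=\mathbb P(\tau_{\mathbf y-\boldsymbol\xi}=\infty,S^c)$. Convexity of $f$ therefore gives

$$f'(b_\infty(\mathbf y))\,a\le w_k(\mathbf y)\le h(a):=\frac{f(q+pa)-q}{p}.\tag{12}$$

The upper bound also holds on $B_{\mathbf 0}$. The function $h$ is increasing and convex, with $h(0)=0$, $h(1)=1$ and $h'(0)=e^{-\gamma}<1$. So its iterates tend to zero on $[0,1)$. Also $b_\infty(\mathbf y)\to q$ as $\|\mathbf y\|\to\infty$, since an extinct tree is finite.

**Lemma 5.** *For every $s\in(0,1)$, $\ \sup_{\mathbf y\in skK}\mathbb Ew_{k-1}(\mathbf y-\boldsymbol\xi)\to0$ as $k\to\infty$.*

*Proof.* Let $L(s)=\limsup_k\sup_{skK}w_k$. For $s<s'<1$, the inclusion $skK-\boldsymbol\xi\subseteq s'(k-1)K$ holds with probability tending to one. So the supremum in the lemma has upper limit at most $L(s')$, and (12) gives $L(s)\le h(L(s'))$. Inserting intermediate points between $s$ and $s'$, we get $L(s)\le h^{\circ j}(L(s'))$ for every $j$. It therefore suffices to show that $L<1$ on $(0,1)$.

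Fix $1/2\le s<s'<1$ and $\rho'\in(\rho^{s'},\rho)$. By (5), $g(a)\ge\rho'a$ on some interval $[0,a_0]$. Cramér's lower bound, applied to a finite cover of $s'K$ by small balls, gives an integer $\ell$ such that

$$\mathbb P\big(\mathbf S_\ell/\ell\in s'\mathbf v-(s'-s)K\big)\ge(\rho')^{-\ell}\qquad\text{for all }\mathbf v\in K.$$

Put $K_j=j\ell sK$ for $j\ge1$. If $\mathbf y=(j+1)\ell s\mathbf v\in K_{j+1}$, then $\mathbf y-\mathbf S_\ell\in K_j$ on the displayed event, by convexity.

Let $u_k(\mathbf y)=\mathbb P(N_k(\mathbf y)\ge1)$, which satisfies (9). Suppose that $u_k\ge\varepsilon$ on $K_j$, where $\varepsilon\le a_0\rho^{-\ell}$. Applying (9) $\ell$ times gives

$$u_{k+\ell}(\mathbf y)\ge\varepsilon(\rho')^\ell\,\mathbb P(\mathbf y-\mathbf S_\ell\in K_j)\ge\varepsilon\qquad(\mathbf y\in K_{j+1}).$$

To start this induction, note that $u_k(\mathbf y)\ge p\,\mathbb P(\mathbf S_k\in B_{\mathbf y})$. By (6) with $\mathbf v=\mathbf 0$, this is bounded below on $K_1$ for some $k=k_1$. Now (4) gives $w_k\le1-\varepsilon$ on $(k-k_1)sK$ for all $k\ge k_1$ and some $\varepsilon>0$. Thus $L<1$ on $(0,s)$, and $s$ is arbitrarily close to one. ∎

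*Proof of Theorem 2.* Put $n=\lfloor tx\rfloor$, so that the probability in question is $w_n(\mathbf x)$. Below, $\varepsilon>0$ is small, and the constants in $O(\varepsilon x)$ do not depend on it.

*Upper bound.* Let $\beta=e^{\varepsilon-\gamma}$. By Lemma 5 and (12), there is $k_0$ such that

$$w_j(\mathbf y)\le\beta\,\mathbb Ew_{j-1}(\mathbf y-\boldsymbol\xi)\qquad\text{for }j>k_0,\ \mathbf y\in(1-\varepsilon)jK.$$

Iterate this inequality until $\mathbf x-\mathbf S_k$ leaves $(1-\varepsilon)(n-k)K$, enters $B_{\mathbf 0}$, or $k=n-k_0$. For large $x$ it does not leave at $k=0$, since $\hat c_1\mathbf e\in K^\circ$. Entering $B_{\mathbf 0}$ contributes zero.

By separation and compactness, the complement of $(1-\varepsilon)K$ is covered by finitely many closed half-spaces $H_i$ that miss $(1-2\varepsilon)K$. Hence

$$w_n(\mathbf x)\le\beta^{n-k_0}+\sum_i\sum_{1\le k<n}\beta^k\,\mathbb P\big(\mathbf x-\mathbf S_k\in(n-k)H_i\big).\tag{13}$$

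In the blocked case, $x-S_k>1$ until it enters $B_0$, so we keep only the half-line $H_1=[(1-\varepsilon)c_1,\infty)$.

Suppose that $\mathbf x-\mathbf z\in(n-k)H_i$. Put $\mathbf y=\mathbf z/x$, and define $\alpha$ by $(t-\alpha)x=(1-2\varepsilon)(n-k)$. This pair is feasible in (2), with $y<1$ in the blocked case. Also $k\le\alpha x\le k+1+2\varepsilon n$. Consequently,

$$xT_*\le\gamma(k+1+2\varepsilon n)+kI(\mathbf z/k).$$

By (11), each term of the double sum in (13) is at most $e^{-xT_*+O(\varepsilon x)}$. So is $\beta^{n-k_0}$, since the pair $(t-1/c_1,\mathbf 0)$ shows that $T_*\le\gamma t$. Letting $\varepsilon\to0$ gives $\limsup x^{-1}\log w_n(\mathbf x)\le-T_*$.

*Lower bound.* Take a pair $(\alpha,\mathbf y)$ of finite cost that is allowed in the definition of $T_*$. Increasing $\alpha$ slightly, we may assume that $\mathbf e-\mathbf y\notin(t-\alpha)K$ and $\mathbf v=\mathbf y/\alpha\in D^\circ$. If $d\ge2$, we also move $\mathbf y$ slightly off the first axis. These changes raise the cost by an arbitrarily small amount. One of two cases now holds:

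- (a) the segment from $\mathbf 0$ to $\mathbf y$ misses $\mathbf e$;
- (b) $d=1$, $y>1$ and $\mathbb P(\xi>2)>0$.

Let $k=\lfloor\alpha x\rfloor$, and define

$$G=\{\|\mathbf S_j-j\mathbf v\|\le\varepsilon x\text{ and }\mathbf S_j\notin B_{\mathbf x}\text{ for all }j\le k\}.$$

Iterating the lower bound in (12) gives

$$w_n(\mathbf x)\ge\mathbb E\Big[w_{n-k}(\mathbf x-\mathbf S_k)\prod_{j<k}f'\big(b_\infty(\mathbf x-\mathbf S_j)\big);\,G\Big].\tag{14}$$

We estimate the probability of $G$ and then the two factors.

First, $\liminf_x\mathbb Q_{\mathbf v}(G)>0$. The first condition in $G$ has probability tending to one by the strong law, and in case (a) it implies the second. In case (b), the walk has positive drift and its ascending ladder height $\chi$ exceeds $2$ with positive probability. By the renewal theorem for non-arithmetic walks [9, Chapter 3], the overshoot over the level $x-1$ converges in law to the density $\mathbb Q_{\mathbf v}(\chi>\cdot)/\mathbb E^{\mathbb Q_{\mathbf v}}\chi$. So, with probability bounded below, the walk jumps over $B_x$ and never again falls below its landing point. In both cases, changing measure gives $\mathbb P(G)\ge e^{-kI(\mathbf v)-O(\varepsilon x)}$.

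Second, $I((\mathbf e-\mathbf y)/(t-\alpha))>\log\rho$, so some $\boldsymbol\lambda$ satisfies $\boldsymbol\lambda\cdot(\mathbf e-\mathbf y)>(t-\alpha)\psi(\boldsymbol\lambda)$. By (3) and (4), $w_{n-k}(\mathbf x-\mathbf S_k)\ge1/2$ on $G$ for small $\varepsilon$ and large $x$.

Third, choose $R$ such that $f'(b_\infty(\mathbf z))\ge e^{-\gamma-\varepsilon}$ for $\|\mathbf z\|\ge R$. In case (a), this covers every factor of the product on $G$. In case (b), it covers all but $O(\varepsilon x)$ factors. Those are bounded below by a positive constant, because $f'\ge p_1$ and

$$b_\infty(z)\ge p_0\,\mathbb P(\xi\notin B_z)\ge p_0\min\{\mathbb P(\xi<0),\mathbb P(\xi>2)\},$$

where $p_0+p_1>0$ by (A5).

Thus (14) gives $w_n(\mathbf x)\ge\exp(-x(\gamma\alpha+\alpha I(\mathbf v))-O(\varepsilon x))$. Let $\varepsilon\to0$ and optimize over $(\alpha,\mathbf y)$. ∎

## 3. Exact asymptotics of the lower deviation probabilities

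We return to the notation of Section 2.3.2. Keeping the error terms of the recursion, instead of bounding them, sharpens Theorem 1.

**Theorem 6.** *Under the assumptions of Theorem 1, there is $A\in(0,\infty)$ such that, for integers $n=x/\hat c_1+O(1)$,*

$$\mathbb P(\tau_x\le n\mid S)=(A+o(1))\,x^{-d/2}e^{n\hat\psi-\boldsymbol\theta\cdot\mathbf x}.$$

By (8), the ratio of the two sides of (1) is therefore $(A+o(1))e^{-\hat\psi(x/\hat c_1-n)}$, where $n=\lceil x/\hat c_1\rceil-1$. The conjecture in [3] that this ratio converges holds once the periodic factor is removed. Subtracting the estimates at $n$ and $n-1$ also recovers the lower bound on $\mathbb P(\tau_x=n)$ in [3, Proposition 6].

*Proof.* Put $U_k(\mathbf y)=\mathbb P(\tau_{\mathbf y}\le k)$ and $W_k(\mathbf y)=e^{\boldsymbol\theta\cdot\mathbf y-k\hat\psi}U_k(\mathbf y)$. Let $F_0=W_0$ and, for $k\ge1$,

$$F_k(\mathbf y)=W_k(\mathbf y)-\mathbb E^{\mathbb Q}W_{k-1}(\mathbf y-\boldsymbol\xi)=e^{\boldsymbol\theta\cdot\mathbf y-k\hat\psi}\big(U_k(\mathbf y)-\rho\,\mathbb EU_{k-1}(\mathbf y-\boldsymbol\xi)\big).$$

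Telescoping gives

$$W_n(\mathbf x)=\sum_{k=0}^n\mathbb E^{\mathbb Q}F_k(\mathbf x-\mathbf S_{n-k}).\tag{15}$$

The bracket in $F_k$ is $O(M_k(\mathbf y)^{1+\delta})$. Off $B_{\mathbf 0}$, this follows from (5), since $U_k$ satisfies (9) there. On $B_{\mathbf 0}$, it holds because $M_k\ge1$. Bounding $M_k^\delta$ by (3) and applying (7), we obtain

$$|F_k(\mathbf y)|\ll\sum_{j=0}^ke^{-(1-\delta)(k-j)\hat\psi}\,\mathbb E^{\mathbb Q}[Y_j;\mathbf S_j\in B_{\mathbf y}]=:\nu_k(B_{\mathbf y}).$$

The measure $\nu_k$ has mass at most $(k+1)r_1^k$, where $r_1=\max\{r,e^{-(1-\delta)\hat\psi}\}<1$. So the $k$th term of (15) is

$$O\big((k+1)r_1^k\kappa_{n-k}\big)=O\big(n^{-d/2}(k+1)^{1+d/2}r_1^k\big).$$

Now fix $k$. Both $U_k(\mathbf y)$ and $\mathbb EU_{k-1}(\mathbf y-\boldsymbol\xi)$ are probabilities that $\mathbf y$ lies in a random finite union of balls. By Fubini's theorem, almost every $\mathbf y$ almost surely avoids their boundaries, so $F_k$ is continuous almost everywhere. The bound by $\nu_k$ makes the suprema of $|F_k|$ over the cubes of the unit grid summable. Approximating $F_k$ from both sides by step functions, we get from (6) that

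$$n^{d/2}\,\mathbb E^{\mathbb Q}F_k(\mathbf x-\mathbf S_{n-k})\to\varphi(\mathbf 0)\int F_k.$$

By dominated convergence in (15), $n^{d/2}W_n(\mathbf x)\to\varphi(\mathbf 0)\sum_k\int F_k$. This limit is positive by Theorem 1.

It remains to condition on $S$. Let $Z_j$ be the size of generation $j$. The jumps are independent of the tree, and $\sup_i iq^i<\infty$. Hence

$$\mathbb P(\tau_x\le n,S^c)\le\sum_{j\le n}\mathbb E[Z_jq^{Z_j}]\,\mathbb P(\mathbf S_j\in B_{\mathbf x})\ll n\rho^{-n}e^{n\hat\psi-\boldsymbol\theta\cdot\mathbf x},$$

which is negligible. The theorem follows with $A=p^{-1}\hat c_1^{d/2}\varphi(\mathbf 0)\sum_k\int F_k$. ∎

## 4. Conclusions

Both tails of the FPT can be read from the first-generation recursion. Beyond the front, the recursion is nearly linear with a geometrically summable error, which gives Theorems 1 and 6. Behind the front, the probability of missing the target contracts by a factor close to $f'(q)$ at each step, which gives Theorem 2. We have not revisited the simulation algorithm of [3], for which the spine decomposition is part of the construction.
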